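\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Outer billiards on geodesics via point reflections]
{Outer billiards on oriented geodesics via point reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth, closed, quadratically convex surface in $\R^3$, $S^3$ or
$H^3$. Godoy, Harrison and Salvai associated with $S$ an outer billiard map
$B$, acting on the oriented geodesics that miss $S$, and proved that it is a
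diffeomorphism. In the curved cases they showed that $B$ arises from
Tabachnikov's construction for the Killing metric and preserves its K\"ahler
form. They also showed that $B$ never preserves the symplectic form coming
from the cross product.

We give short proofs of these results without computing the differential of
$B$. Up to orientation, $B$ reflects a geodesic in a point of $S$. This point
varies smoothly by the implicit function theorem, and the invariance of the
K\"ahler form comes down to the orthogonality between $S$ and its normal. On
the sphere, the proofs also cover the great circles previously left out of the
domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The \emph{outer billiard map} about a plane oval moves an exterior point along
a tangent line, to the symmetric position on the other side of the point of
contact. It preserves area, and it became widely known through Moser's work on
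stability \cite{Moser}; see \cite{Book} for an introduction. Tabachnikov
\cite{Tab} extended it to convex hypersurfaces of $\R^{2n}$, replacing tangent
lines by characteristic lines, and obtained a symplectomorphism.

Let $M_\kappa$ be $\R^3$, $S^3$ or $H^3$, according as $\kappa=0,1,-1$, and let
$\G_\kappa$ be the four-dimensional manifold of its oriented complete
geodesics. Godoy, Harrison and Salvai \cite{GHS} introduced an outer billiard
on $\G_\kappa$. Our purpose is to give simpler proofs of the three theorems of
their paper (Theorems 1.2, 1.4 and 1.6 there), which we now recall.

\subsection{The outer billiard map on $\G_\kappa$}\label{sec:def}

Throughout, $S\subset M_\kappa$ is a smooth, closed, connected surface which is
\emph{quadratically convex}, meaning that its second fundamental form $\II$ is
definite. Let $\cU\subset\G_\kappa$ be the open set of oriented geodesics
disjoint from $S$.

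Each $\ell\in\cU$ lies on exactly two complete totally geodesic surfaces
tangent to $S$ (see Lemma \ref{lem:two}). They touch $S$ at the \emph{contact
points} $p_+(\ell)$ and $p_-(\ell)$, labelled as follows. Take the initial
velocities $W_\pm$ of shortest segments from $\ell$ to $p_\pm$ and parallel
transport them along $\ell$ to a common point; then $W_+$, $W_-$ and the
direction of $\ell$ must form a positive basis. The \emph{outer billiard map}
$B$ parallel translates $\ell$ along a shortest segment from $\ell$ to
$p_+(\ell)$, and then an equal distance beyond that point.

\begin{theorem}\label{thm:diffeo}
For $\kappa=0,1,-1$, the map $B:\cU\to\cU$ is well defined and is a
diffeomorphism.
\end{theorem}

For $\kappa=1$ our domain is larger than that of \cite{GHS}. Let $\cC$ be the
set of circles in $\cU$ at distance $\pi/2$ from one of their contact points.
Shortest segments are not unique for these circles, and in \cite{GHS} the
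results are stated for $B$ as a map of $\cU-\cC$ onto itself. Theorem
\ref{thm:diffeo} restricts to a diffeomorphism from $\cU-\cC$ onto
$\cU-B(\cC)$, which is that statement whenever $\cC$ is invariant. In general a
small correction, such as keeping $\cC$ in the domain, is needed:

\begin{proposition}\label{prop:C}
There is a quadratically convex closed surface in $S^3$ for which $B$ does not
map $\cU-\cC$ into itself.
\end{proposition}

\subsection{K\"ahler structures and Tabachnikov's construction}

The manifold $\G_\kappa$ carries a complex structure $\cJ$ and a K\"ahler form
$\omega_\times$, whose metric is defined by the cross product. For
$\kappa=\pm1$, the Killing form of the isometry group provides a second
K\"ahler metric $g_K$ (indefinite if $\kappa=-1$), with fundamental form
$\omega_K$. The formulas are in Section \ref{sec:kahler}.

Let $\cM\subset\G_\kappa$ be the hypersurface of oriented geodesics tangent to
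$S$. Put $T=\pi/2$ if $\kappa=1$, and $T=\infty$ otherwise. The next theorem
says that $B$ is the reflection along the characteristic geodesics of $\cM$,
just as in $\R^{2n}$.

\begin{theorem}\label{thm:equiv}
Let $\kappa=\pm1$, let $\exp$ be the exponential map of $g_K$, and let $\nu$ be
the unit normal field of $\cM$ pointing to $\cU$. For each choice of sign,
$(m,t)\mapsto\exp_m(\mp t\cJ\nu)$ is a diffeomorphism from $\cM\times(0,T)$
onto $\{\ell\in\cU\mid \operatorname{dist}(\ell,p_\pm(\ell))<T\}$, and
\[
B\big(\exp_m(-t\cJ\nu)\big)=\exp_m(t\cJ\nu)
\qquad\text{for } m\in\cM,\ 0<t<T.
\]
\end{theorem}

The sets foliated in this way equal $\cU$ if $\kappa=-1$, and contain
$\cU-\cC$ if $\kappa=1$.

\subsection{Symplectic properties}

The two K\"ahler forms behave differently under $B$.

\begin{theorem}\label{thm:symp}
a) For $\kappa=\pm1$, we have $B^*\omega_K=\omega_K$.

\smallskip

b) For $\kappa=0,1,-1$, we have $B^*\omega_\times\neq\omega_\times$ at every
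point of $\cU$.
\end{theorem}

\subsection{The method and its relation to earlier work}

In \cite{GHS}, the domain is parametrized by $T^1S\times(0,T)$ and the
$4\times4$ Jacobian of this parametrization is found through a chain of lemmas
on Jacobi fields and parallel transport. Inverting it gives the matrix of $dB$,
which is then tested against $\omega_K$ and $\omega_\times$. The characteristic
geodesics are identified using the theory of symmetric spaces. We know of no
other proof of these theorems. Similar Jacobi field computations are used for
other outer billiards in \cite{GHS2,GS}.

We start instead from the formula
\begin{equation}\label{eq:reflection}
B(\ell)=-\sigma_{p_+(\ell)}(\ell),
\end{equation}
where $\sigma_p$ is the reflection of $M_\kappa$ in the point $p$ and the minus
sign reverses the orientation. It reduces Theorem \ref{thm:diffeo} to the
smoothness of the contact points, and it makes Theorem \ref{thm:symp}(b) almost
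immediate. For Theorem \ref{thm:symp}(a) we show that $\omega_K$ and
$B^*\omega_K$ have a common primitive.

The last argument adapts two classical ideas. Polarity exchanges outer and
inner billiards on $S^2$ \cite{Tab,Book}, and inner billiards are symplectic
because a reflection keeps the tangential part of the velocity (see
\cite{Book}, and \cite{KT} for indefinite metrics). We explain the connection
in Section \ref{sec:symp}. An informal analogy between inner billiards and
outer billiards in $\R^{2n}$ is described in \cite[Section 2.1]{ACT}. The
description of geodesics by bivectors is also standard \cite{Anciaux}, and it
was used in \cite{GG} to study $\cM$ and its normal field. From \cite{GHS} we
take the definitions and the curves $\Gamma_u$ below, but none of the results.

\section{Preliminaries}

\subsection{The linear model of the space forms}

On $\R^4$, with basis $e_0,\dots,e_3$, put
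$\langle x,y\rangle=\kappa x_0y_0+x_1y_1+x_2y_2+x_3y_3$. We take
$M_0=\{x_0=1\}$, and for $\kappa=\pm1$ we take for $M_\kappa$ the component of
$\{\langle x,x\rangle=\kappa\}$ containing $e_0$. In all cases
$\R^4=\R p\oplus T_pM_\kappa$, and $\det(p,\cdot,\cdot,\cdot)$ is the volume
form at $p$. The reflection $\sigma_p$ is the linear map that fixes $p$ and is
$-\mathrm{id}$ on $T_pM_\kappa$. Complete totally geodesic submanifolds are the
sections of $M_\kappa$ by linear subspaces.

Let $(c(t),s(t))$ be $(1,t)$, $(\cos t,\sin t)$ or $(\cosh t,\sinh t)$ for
$\kappa=0,1,-1$. The geodesic through $a$ with unit velocity $b$ is
$c(t)a+s(t)b$, and its velocity at time $t$ is $c(t)b-\kappa s(t)a$. Its
parallel normal fields are constant as vectors of $\R^4$. We identify the
corresponding element of $\G_\kappa$ with the bivector $a\wedge b$.

We use one classical result, due to Hadamard for $\kappa=0$ and extended to the
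other space forms in \cite{dCW} (for $\kappa=-1$ see also \cite{Alexander}):
\emph{$S$ bounds a compact convex body $\Omega$, contained in an open
hemisphere if $\kappa=1$.} Let $n$ be the inward unit normal of $S$. The linear
hyperplanes supporting $\Omega$ are
\[
H_p=\R p\oplus T_pS,\qquad p\in S.
\]
Since $\II$ is definite, $S$ contains no geodesic segment. Hence
$\Omega-\{p\}$ lies strictly on the same side of $H_p$ as $n(p)$. The contact
points of $\ell\in\cU$ are the points $p\in S$ with $\ell\subset H_p$.

\begin{lemma}\label{lem:two}
Each $\ell=a\wedge b\in\cU$ has exactly two contact points, and their labels
are determined by
\begin{equation}\label{eq:sign}
\pm\det\big(a,b,p_\pm,n(p_\pm)\big)>0.
\end{equation}
\end{lemma}

\begin{proof}
The plane $L$ spanned by $a$ and $b$ meets the pointed convex cone over
$\Omega$ only at the origin. So the cone projects onto a closed sector of
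$\R^4/L\cong\R^2$ with angle in $(0,\pi)$. The two edges of the sector give the
two supporting hyperplanes containing $L$. Modulo $L$, the vector $W_\pm$ is a
positive multiple of $p_\pm$, so the rule of Section \ref{sec:def} reads
$\det(a,b,p_+,p_-)>0$. This is \eqref{eq:sign}, because $p_\mp$ and $n(p_\pm)$
are on the same side of $H_{p_\pm}=L\oplus\R p_\pm$.
\end{proof}

\subsection{The K\"ahler structures}\label{sec:kahler}

A tangent vector to $\G_\kappa$ at $a\wedge b$ is a normal Jacobi field $J$,
which we record as the pair $(x,y)=(J(0),J'(0))$. Thus the velocity of a moving
geodesic $a\wedge b$ consists of the components $x$ of $\dot a$ and $y$ of
$\dot b$ normal to the geodesic. For $\xi=(x,y)$ and
$\bar\xi=(\bar x,\bar y)$, the structures in the introduction are defined by
\begin{align*}
\cJ\xi&=(b\times x,\,b\times y), &
\omega_\times(\xi,\bar\xi)&=\tfrac12\big(\langle y,\bar x\rangle-\langle x,\bar y\rangle\big),\\
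g_K(\xi,\bar\xi)&=\langle x,\bar x\rangle+\kappa\langle y,\bar y\rangle, &
\omega_K(\xi,\bar\xi)&=\langle x\times\bar x+\kappa\,y\times\bar y,\,b\rangle,
\end{align*}
where $\times$ is the cross product of $T_aM_\kappa$.

\section{The smoothness of $B$}

\begin{lemma}\label{lem:smooth}
The maps $p_\pm:\cU\to S$ are smooth.
\end{lemma}

\begin{proof}
For $p\in S$, let $\phi_p$ be the linear form on $\R^4$ with kernel $H_p$ and
$\phi_p(n(p))=1$. The contact points of $a\wedge b\in\cU$ are the solutions
$p\in S$ of
\begin{equation}\label{eq:contact}
\phi_p(a)=\phi_p(b)=0.
\end{equation}
Let $X\in T_pS$, let $Y$ be a vector field tangent to $S$, and let $D$ denote
the ordinary derivative. Differentiating $\phi_p(p)=0$ and $\phi_p(Y_p)=0$
along $X$ gives
\[
(D_X\phi)(p)=0,\qquad (D_X\phi)(Y)=-\phi_p(D_XY)=-\II(X,Y).
\]
Suppose that $p$ solves \eqref{eq:contact} and that $X$ solves the linearized
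system. Then $D_X\phi$ vanishes on $a$, $b$ and $p$, which span $H_p$. Hence
$\II(X,\cdot)=0$, and so $X=0$. By the implicit function theorem, each contact
point extends to a smooth local solution of \eqref{eq:contact}. Its label does
not change, since \eqref{eq:sign} is an open condition.
\end{proof}

For a unit vector $u\in T_pS$ put $v=n(p)\times u$, so that $(u,v,n(p))$ is a
positive orthonormal basis. Parallel translating $p\wedge u$ along the geodesic
with initial velocity $v$ gives the curve
\begin{equation}\label{eq:Gamma}
\Gamma_u(t)=\big(c(t)p+s(t)v\big)\wedge u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diffeo}]
Let $t$ be a real number with $0<t\le T$. The geodesics $\Gamma_u(\pm t)$ lie
in $H_p$ and miss $p$, so they belong to $\cU$. Since
$\det(c(t)p\pm s(t)v,u,p,n(p))=\mp s(t)$, Lemma \ref{lem:two} gives
\[
p_+(\Gamma_u(-t))=p=p_-(\Gamma_u(t)).
\]
Conversely, for $\ell\in\cU$, a shortest segment from $p=p_\pm(\ell)$ to $\ell$
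lies in $H_p$ and meets $\ell$ orthogonally. It therefore presents $\ell$ as
$\Gamma_u(\mp t)$, where $t$ is its length and $u$ is the direction of $\ell$ at
its foot. By the definitions of $B$ and $\sigma_p$,
\begin{equation}\label{eq:B}
B(\Gamma_u(-t))=\Gamma_u(t)=-\sigma_p(\Gamma_u(-t)).
\end{equation}
This proves \eqref{eq:reflection}, whichever shortest segment is used. It also
shows that $B$ maps $\cU$ to $\cU$, with inverse
$\ell\mapsto-\sigma_{p_-(\ell)}(\ell)$. Both maps are smooth by Lemma
\ref{lem:smooth}.
\end{proof}

\section{The K\"ahler description of $B$}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The map $T^1S\to\G_\kappa$, $u\mapsto p\wedge u$, is injective with image
$\cM$. It is an embedding: if the velocity of a curve $p\wedge u$ vanishes, then
$\dot p=\lambda u$ and $0=\langle\dot u,n\rangle=\lambda\II(u,u)$, so
$\dot p=0$ and then $\dot u=0$. As $\langle\dot p,n\rangle=0$, the unit vector
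$(n,0)$ is $g_K$-orthogonal to $\cM$. It pushes the geodesic into $\Omega$, so
$\nu=(-n,0)$ and
\[
\cJ\nu=(n\times u,0)=(v,0)=\Gamma_u'(0).
\]

Give $\Lambda^2\R^4$ the inner product induced by $\langle\,,\rangle$. The
tangent vector $(x,y)$ at $a\wedge b$ is the bivector $x\wedge b+a\wedge y$,
which has square norm $|x|^2+\kappa|y|^2$ and is orthogonal to $a\wedge b$. So
$g_K$ is the induced metric on $\G_\kappa\subset\Lambda^2\R^4$, and the position
vector is normal. By \eqref{eq:Gamma}, $\Gamma_u''=-\kappa\Gamma_u$. Hence
$\Gamma_u$ is a geodesic, that is, $\exp_{p\wedge u}(t\cJ\nu)=\Gamma_u(t)$, and
the formula for $B$ is \eqref{eq:B}.

Finally, $(u,t)$ is recovered from $\ell=\Gamma_u(\mp t)$ by taking a shortest
segment from $p_\pm(\ell)$ to $\ell$, as in the previous proof. When its length
is less than $T$, this segment is unique and depends smoothly on $\ell$, since
its foot is the normalized orthogonal projection of $p_\pm(\ell)$ onto the plane
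of $\ell$. This gives the required smooth inverses.
\end{proof}

\section{The symplectic properties of $B$}\label{sec:symp}

We first write a primitive of $\omega_K$. The formula is the usual structure
equation for the bundle of planes normal to the geodesics.

\begin{lemma}\label{lem:primitive}
Let $\kappa=\pm1$ and let $f:\cU\to\G_\kappa$ and $w,n:\cU\to\R^4$ be smooth.
Suppose that, at each point, $w$ and $n$ are orthonormal vectors normal to the
geodesic $f$, and that $w\times n$ is its direction. Then
$f^*\omega_K=\kappa\,d\langle w,dn\rangle$.
\end{lemma}

\begin{proof}
Write $f=a\wedge b$ locally, and expand $dw$ and $dn$ in the orthogonal basis
$a,b,w,n$. Since $\langle a,a\rangle=\kappa$ and
$\langle dw,w\rangle=\langle dn,n\rangle=0$,
\begin{align*}
\kappa\,d\langle w,dn\rangle
&=\langle dw,a\rangle\wedge\langle dn,a\rangle
 +\kappa\,\langle dw,b\rangle\wedge\langle dn,b\rangle\\
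&=\langle da,w\rangle\wedge\langle da,n\rangle
 +\kappa\,\langle db,w\rangle\wedge\langle db,n\rangle .
\end{align*}
As $b=w\times n$, the last line is the definition of $f^*\omega_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}(a)]
Regard $p=p_+(\ell)$ and $n=n(p)$ as smooth functions of $\ell\in\cU$. The
vector $n$ is normal to both $\ell$ and $B(\ell)$. Let $w$ and $\tilde w$ be the
vectors that complete it as in Lemma \ref{lem:primitive}, for $f=\mathrm{id}$
and $f=B$ respectively. They are the cross products of $n$ with the directions
of the two geodesics, so they are smooth. If $\ell=\Gamma_u(-t)$, parallel
transport of $(u,v,n)$ gives
\begin{equation}\label{eq:mirror}
w=c(t)v+\kappa s(t)p,\qquad \tilde w=c(t)v-\kappa s(t)p.
\end{equation}
Thus $\tilde w-w$ is a multiple of $p$. But
$\langle p,dn\rangle=-\langle dp,n\rangle=0$, because $n$ is normal to $S$.
Therefore
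\[
B^*\omega_K=\kappa\,d\langle\tilde w,dn\rangle
=\kappa\,d\langle w,dn\rangle=\omega_K.\qedhere
\]
\end{proof}

Although the proof does not need it, \eqref{eq:mirror} has a familiar meaning.
The dual surface $n(S)$ lies in $\{\langle x,x\rangle=1\}$, which is $S^3$ or de
Sitter space, and its normal at $n$ is $p$. The geodesics polar to $\ell$ and
$B(\ell)$ pass through $n$ with directions $w$ and $\tilde w$. So
\eqref{eq:mirror} is the ordinary law of reflection in the dual surface.

\begin{proof}[Proof of Theorem \ref{thm:symp}(b)]
Fix $\ell\in\cU$ and $p=p_+(\ell)$. The oriented geodesics near $\ell$ that lie
in $H_p$ form a surface $\Sigma\subset\cU$. Its tangent plane at $\ell$ is
spanned by $(w,0)$ and $(0,w)$, where $w\in H_p$ is a unit normal to $\ell$, and
$\omega_\times$ takes the value $-\frac12$ on this pair.

On $\Sigma$ we have $p_+\equiv p$, so there $B$ is the fixed isometry
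$\sigma_p$ followed by reversal of orientation. By its formula,
$\omega_\times$ is preserved by every isometry of $M_\kappa$ and changes sign
under the reversal, which acts by $(x,y)\mapsto(x,-y)$. Hence
$B^*\omega_\times=-\omega_\times\neq0$ on $T_\ell\Sigma$.
\end{proof}

\section{The exceptional circles in the spherical case}

The following example plays no role in the proofs above. It only justifies our
choice of domain.

\begin{proof}[Proof of Proposition \ref{prop:C}]
Let
\[
S=\{x\in S^3\mid x_0>0,\ (x_1-x_2)^2+x_2^2+x_3^2=x_0x_2\}.
\]
Its central projection to $\{x_0=1\}$ is an ellipsoid, so $S$ is quadratically
convex. Let $p_1,p_2,p_3\in S$ be the normalizations of $(1,0,0,0)$,
$(1,1,1,0)$ and $(10,-2,1,0)$. The hyperplanes $H_{p_i}$ are, in this order,
\[
x_2=0,\qquad x_2=x_0,\qquad x_0+6x_1+2x_2=0.
\]
The great circle $\ell$ spanned by $z=(2,-1,2,0)$ and $e_3$ lies in the last
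two. So it misses $S$ and its contact points are $p_2$ and $p_3$; orient it so
that $p_+(\ell)=p_2$. Neither point is orthogonal to $z$, and so
$\ell\notin\cC$. However, $\sigma_{p_2}(z)=3e_1$ and $\sigma_{p_2}(e_3)=-e_3$.
By \eqref{eq:reflection}, $B(\ell)$ is spanned by $e_1$ and $e_3$. This circle
lies in $H_{p_1}$ at distance $\pi/2$ from $p_1$, hence $B(\ell)\in\cC$.
\end{proof}

\end{document}
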